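\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{opt}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\fl}{\textsc{Facility Location}}

\title{Online Facility Location with Deletions:\\ One Threshold per Client}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cygan, Czumaj, Mucha and Sankowski (ESA 2018) proved two bounds for online \fl{}
when clients may depart. Without capacities they obtained the optimal competitive
ratio $O(\log N/\log\log N)$, where $N$ clients remain at the end. With uniform
capacity $c$ they obtained $O(\log m+\log c\log n)$ for $n$ requests in a known
metric space of $m$ points.

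We derive both bounds from one short lemma about algorithms in which each client
draws a single random threshold and keeps it for life. The proofs are
self-contained and use neither martingales nor tree embeddings. In the capacitated
case they give the stronger ratio $O(\log n)$, in a metric space that need not be
known in advance. This settles the question, raised in the original paper, of
whether the dependence on $m$ can be removed.
\end{abstract}

\section{Introduction}

In the online \fl{} problem, clients appear one at a time, and each must either
open a facility or pay its distance to an existing one. Meyerson's algorithm
\cite{Meyerson} decides by tossing a coin whose bias is the distance to the
nearest facility. Cygan, Czumaj, Mucha and Sankowski \cite{CCMS} introduced the
\emph{fully dynamic} version of the problem, in which clients may also leave. A
departing client takes its facility with it, as a peer hosting a server would,
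and those who relied on that facility must be served again.

The difficulty is that one client may have to be served very many times. If it
tosses a fresh coin each time, the competitive ratio becomes linear \cite{CCMS}.
Capacities add a second difficulty: a well-placed facility can be filled by
clients who later disappear. In this paper we let every client \emph{reuse the
same coin}. This removes the first difficulty, and it reduces the analysis of both
variants to a counting argument.

\subsection{The model}

We use the model of \cite{CCMS}. Clients are located at points of a metric space,
possibly several at one point. The input is a sequence of $n$ requests, fixed
independently of the algorithm's random choices. Each request inserts a new client
or deletes an active one. A client must be \emph{served} when it is inserted, and
again whenever the facility it uses is closed. Serving $x$ means either opening a
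facility at $x$, which then serves $x$, or connecting $x$ to an open facility. A
facility closes when its own client is deleted. No other changes are allowed. In
the \emph{capacitated} variant, a facility serves at most $c$ clients at a time,
itself included.

The clients active at the end are the \emph{survivors}. They form a set $S$ of
size $N$, and we assume $N\ge1$. The cost of the algorithm is the number of
facilities open at the end, plus the total distance from the survivors to their
facilities. An algorithm is \emph{$\alpha$-competitive} if its expected cost is at
most $\alpha\cdot\OPT$, where $\OPT$ is the least cost of an offline solution for
$S$ with facilities at survivors.

Throughout, we fix an optimal solution for the variant under discussion. It has
$k\ge1$ facilities and assigns $x\in S$ to $f(x)\in S$. We write
\[
 d_x=\dist(x,f(x)),\qquad D=\sum_{x\in S}d_x,\qquad\text{so that}\quad\OPT=k+D.
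\]
Logarithms are binary unless indicated otherwise.

\subsection{Related work}

Without deletions or capacities, Meyerson \cite{Meyerson} proved the ratio
$O(\log n)$, and Fotakis \cite{Fotakis} showed that the best possible ratio is
$\Theta(\log n/\log\log n)$. Their analyses divide each optimal cluster into
rings, as we do in Section~\ref{sec:uncap}. The fact that openings pay for
connections goes back to Meyerson as well; see \cite{KNR,CGMS} for explicit
statements. Cohen et al.\ \cite{CGMS} also bound the cost by counting openings
scale by scale. These works concern insertions only.

The closest work is \cite{CCMS}. Its uncapacitated algorithm lets a client toss a
new coin only when its distance has more than doubled. The analysis splits time
into two epochs for each ring and applies optional stopping to a martingale. Its
capacitated algorithm rounds the metric, embeds it in a random tree \cite{FRT},
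and divides each facility's capacity among the levels of the tree. The epoch
analysis is then repeated. We keep two ideas from that algorithm: reserving
capacity for each distance scale, and imposing a minimum opening probability so
that nearby capacity is unlikely to run out. Later work
\cite{CHPSS,GKLX} obtains constant ratios for uncapacitated problems by allowing
further changes to the solution. We know of no later simplification of the proofs
in \cite{CCMS}, nor of an improvement of its capacitated bound.

Our other tools are classical. Random thresholds that persist over time are
common in online and dynamic rounding \cite{AAABN,EMS}. Partitions into balls of
geometric or exponential radius are due to Linial and Saks \cite{LS} and Bartal
\cite{Bartal}, and were made online in \cite{IMSZ,BFU}. We prove the one property
of such partitions that we need.

\subsection{New results}

We reprove both theorems of \cite{CCMS}. The common step is
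Lemma~\ref{lem:threshold}, which replaces the doubling rule, the epochs and the
martingale. It says that the cost is controlled by the number of facilities, and
that in a group of nearby survivors only the first to open can do so at a high
price.

Theorem~\ref{thm:uncap}, the uncapacitated bound $O(\log N/\log\log N)$, follows
by taking the groups to be rings.

Theorem~\ref{thm:cap} gives the ratio $O(\log n)$ with capacities. Here the groups
come from independent random partitions, one for each scale. The partitions need
not be nested, so no tree is built and the metric need not be known. The theorem
implies the bound $O(\log m+\log c\log n)$ of \cite{CCMS} for every $c\ge2$; for
$c=1$ all solutions open every client. Besides $\log m$, it saves the factor
$\log c$, because the capacity reserved for a scale can decrease geometrically
with that scale.

\section{Online facility location with thresholds}

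Both of our algorithms have the following form. A \emph{pricing rule} quotes a
price $p\in[0,1]$ to the client $x$ being served. If $p<1$, it also names an open
facility with spare capacity within distance $p$ of $x$. The rule may use the
history of the run and random bits of its own, but it does not see the thresholds
defined below.

\paragraph{Algorithm T:}
On arrival, client $x$ draws an independent \emph{threshold} $\theta_x$ uniformly
from $(0,1]$. Whenever $x$ must be served, obtain a price $p$ for it. If
$\theta_x\le p$, open a facility at $x$; otherwise connect $x$ to the named
facility. When a client is deleted, first remove it together with its facility,
if any, and then serve the disconnected clients in order of arrival.

\medskip
For the analysis, give each survivor $x$ a \emph{label}, from a set of at most
$\Lambda$ labels, and a \emph{bound} $b_x\ge0$. These may be random, but must be
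independent of the thresholds. Call a run \emph{good} if no survivor $x$ is quoted
a price above $b_x$ while a survivor with the same label is an open facility.

\begin{lemma}\label{lem:threshold}
The expected cost of Algorithm T is at most
\[
 2\Bigl(\Lambda+\sum_{x\in S}\E[b_x]+N\cdot\Pr[\text{the run is not good}]\Bigr).
\]
\end{lemma}

\begin{proof}
Let $F\subseteq S$ be the set of facilities open at the end. A survivor that opens
never closes.

Fix a survivor $x$ and all random choices except $\theta_x$. Let $M$ be the
highest price quoted to $x$ in the run with $\theta_x=1$. For any value of
$\theta_x$, the actual run agrees with this one until $x$ is first quoted a price
of at least $\theta_x$. So $x$ opens exactly when $\theta_x\le M$, which has
probability $M$. If it does not open, it ends up connected at distance at most
$M$. Averaging, the expected connection cost of $x$ is at most $\Pr[x\in F]$.
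Hence the expected total cost is at most $2\,\E|F|$.

In a good run, consider the members of $F$ with a given label. Each such $x$,
except the first to open, opened at a price of at most $b_x$, and so has
$\theta_x\le b_x$. Thus $|F|\le\Lambda+|\{x\in S:\theta_x\le b_x\}|$ in a good
run, while $|F|\le N$ in every run. Finally, $\Pr[\theta_x\le b_x]\le\E[b_x]$ by
independence.
\end{proof}

\section{Uncapacitated facility location with deletions}\label{sec:uncap}

Without capacities, Meyerson's price needs no modification.

\paragraph{Algorithm U:}
Run Algorithm T, naming the nearest open facility $y$ and quoting
$\min\{\dist(x,y),1\}$. If no facility is open, quote $1$.

\begin{theorem}\label{thm:uncap}
Algorithm U is $O(\log N/\log\log N)$-competitive for uncapacitated \fl{} with
deletions.
\end{theorem}

\begin{proof}
The cost never exceeds $N$, so assume $N\ge16$ and put $L=\sqrt{\log N}\ge2$.
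Optimality gives $d_x\le1$ for all $x\in S$. Let $\rho_x$ be the smallest of the
numbers $1/N,\,L/N,\,L^2/N,\dots$ that is at least $d_x$. Then
$\rho_x\le Ld_x+1/N$, and $\rho_x$ takes at most $\log_LN+2$ values.

Give $x$ the label $(f(x),\rho_x)$ and the bound $b_x=2\rho_x$. Any survivor with
the same label is within distance $b_x$ of $x$, so every run is good. By
Lemma~\ref{lem:threshold}, the expected cost is at most
\[
 2\bigl(k(\log_LN+2)+2LD+2\bigr)=O\Bigl(\frac{\log N}{\log\log N}\Bigr)\cdot\OPT.
 \qedhere
\]
\end{proof}

\begin{remark}
The same count applies to the original Algorithm~1 of \cite{CCMS}, with the
convention that a client opens if it has no facility at distance less than $1$.
There, the biases of a client's coins sum in expectation to its probability of
opening, and its connection cost is at most twice its last bias. So the expected
cost is at most $3\,\E|F|$. Since the biases double, $x$ opens on a coin of bias
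at most $b_x$ with probability at most $2b_x$. With the labels above, this gives
$\E|F|\le\Lambda+2\sum_x b_x$, and hence the same ratio.
\end{remark}

\section{Capacitated facility location with deletions}

As in \cite{CCMS}, the algorithm is given $n\ge2$. An upper bound on the number of
requests serves equally well, and Remark~\ref{rem:unknown} removes the assumption.
The only consequence of the capacities that we use for the optimum is $N/c\le k$.
This stays true if $c$ is replaced by $\min\{c,n\}$, so we assume $c\le n$.

Put $K=\lceil5\ln n\rceil$. The \emph{scales} are the numbers
$r\in\{\frac12,\frac14,\frac18,\dots\}$ with $r\ge8K/c$. There are fewer than
$\log n\le K$ of them, and possibly none.

\subsection{Random partitions of the clients}

For each scale $r$, independently, we partition the clients into
\emph{$r$-cells}. On arrival, client $y$ draws an independent exponential variable
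$X_y$ of rate $2K/r$, and receives the closed ball around $y$ of radius
$\min\{X_y,r/2\}$. Client $x$ joins the cell named after the earliest client,
deleted or not, whose ball contains $x$. Since $x$ lies in its own ball, its cell
is known on arrival and never changes. Every $r$-cell has diameter at most $r$.

\begin{lemma}\label{lem:cells}
If $r\ge16K\dist(x,x')$, then clients $x$ and $x'$ lie in different $r$-cells with
probability at most $1/4$.
\end{lemma}

\begin{proof}
The probability that some $X_y$ exceeds $r/2$ is at most $ne^{-K}\le1/8$. It
therefore suffices to prove the bound $1/8$ for balls of radius $X_y$. Let $y$ be
the earliest client whose ball contains $x$ or $x'$. Conditioning on the identity
of $y$ tells us about $X_y$ only that $X_y\ge\min\{\dist(y,x),\dist(y,x')\}$.
These two distances differ by at most $\dist(x,x')$. By memorylessness, the ball
misses one of $x,x'$ with probability at most $(2K/r)\dist(x,x')\le1/8$. Otherwise
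both join the cell named after $y$.
\end{proof}

\subsection{Algorithm for the capacitated problem}

Every facility has $4K/r$ \emph{$r$-slots} for each scale $r$. This geometric sum
is strictly less than $2\cdot4K/(8K/c)=c$, which leaves room for the facility's
own client.

\paragraph{Algorithm C:}
Run Algorithm T with the following pricing rule. To serve $x$, find the smallest
scale $r$ such that some facility in the $r$-cell of $x$ has a free $r$-slot.
Quote $r$ and name that facility. If $x$ connects, it occupies the slot until $x$
or the facility is deleted. If there is no such scale, quote $1$.

\medskip
The named facility is within distance $r$ of $x$, and capacities are always
respected. So this is a valid pricing rule.

\subsection{Key property of Algorithm C}

The $r$-slots in a cell are used only by members of that cell. Each user had a
chance of at least $r/2$ of opening instead, which would have added $4K/r$ such
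slots. Supply should therefore stay ahead of demand.

\begin{lemma}\label{lem:slots}
With probability at least $1-1/n$, the following holds whenever a price is quoted:
for every scale $r$, each $r$-cell that contains an open facility contains one
with a free $r$-slot.
\end{lemma}

\begin{proof}
Fix the partitions. Fix also a scale $r$, an $r$-cell and a request $t$, and let
$A$ be the set of members of the cell that are active just after request $t$. The
set $A$ does not depend on the thresholds.

A client is \emph{tested} the first time it is quoted a price of at least $r$. The
test \emph{succeeds} if the client opens at that moment, and \emph{fails}
otherwise. Given the history before the test, the client's threshold is uniform on
$(p,1]$, where $p$ is the highest price previously quoted to it, or $0$ if there
was none. Prices are powers of two, so $p\le r/2$. Thus each test succeeds with
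conditional probability at least $r-p\ge r/2$.

List the tests of members of $A$ in order of time, and put $w=2K/r$. The list has
at most $n$ entries, so it contains $w$ consecutive failures with probability at
most $n(1-r/2)^w\le ne^{-K}$. There are at most $n^3$ choices of scale, cell and
request. Hence, with probability at least $1-n^4e^{-K}\ge1-1/n$, no list contains
$w$ consecutive failures.

Assume this, and consider a quote made during request $t$, at a moment when the
cell contains $j\ge1$ open facilities. Every member of $A$ whose test has
succeeded is one of them. So the list has at most $j$ successes so far, and
therefore at most $(j+1)(w-1)<2jw$ failures. Every client occupying an $r$-slot of
these facilities belongs to $A$ and has failed its test. The facilities have $2jw$
such slots, so one is free.
\end{proof}

\subsection{Competitive ratio of Algorithm C}

\begin{theorem}\label{thm:cap}
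Algorithm C is $O(\log n)$-competitive for capacitated \fl{} with deletions, in
every metric space and for every capacity $c$.
\end{theorem}

\begin{proof}
For a survivor $x$, let $b_x$ be the smallest scale at which $x$ and $f(x)$ share
a cell, or $1$ if there is none. Give $x$ the label $(f(x),b_x)$. There are at
most $kK$ labels, and labels and bounds depend only on the partitions.

Survivors with the same label $(f,r)$, where $r<1$, all lie in the $r$-cell of
$f$. In the event of Lemma~\ref{lem:slots}, once one of them is open, the others
are quoted prices of at most $r$. No price exceeds $1$, so labels $(f,1)$ impose
no condition. The run is thus good with probability at least $1-1/n$.

To bound $\E[b_x]$, let $\rho$ be the smallest integer power of two that is at
least $\max\{8K/c,\,16Kd_x\}$. If $b_x\ge2^i\rho$ for some $i\ge1$, then
$\rho,2\rho,\dots,2^{i-1}\rho$ are scales, and each of them separates $x$ from
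$f(x)$. By Lemma~\ref{lem:cells} and the independence of the partitions, this has
probability at most $4^{-i}$. Hence
\[
 \E[b_x]\le\rho+\sum_{i\ge1}2^i\rho\cdot4^{-i}=2\rho\le\frac{32K}{c}+64Kd_x.
\]
By Lemma~\ref{lem:threshold} and $N/c\le k$, the expected cost is at most
\[
 2\bigl(kK+32Kk+64KD+1\bigr)\le128K\cdot\OPT.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:unknown}
If $n$ is unknown, use the standard squaring trick. Put $n_{-1}=0$ and
$n_i=2^{2^i}$ for $i\ge0$. The clients whose arrival numbers lie in
$(n_{i-1},n_i]$ form batch $i$, which is handled by its own copy of Algorithm C
with the bound $2n_i$ on the number of requests. The survivors of one batch have a
solution of cost at most $2\,\OPT$: restrict each optimal cluster to the batch,
and move its facility to the nearest remaining member, if there is one. The
numbers $\log(2n_i)$ sum to $O(\log n)$ over the nonempty batches, so the ratio is
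still $O(\log n)$.
\end{remark}

\section{Conclusions}

When each client keeps one threshold, the number of times it is reconnected drops
out of the cost analysis. It then suffices to divide the survivors into a few
groups in which one open facility keeps prices low. Rings do this without
capacities, and random cells do it with capacities.

The uncapacitated bound is optimal by \cite{Fotakis}. That lower bound also
applies when $c\ge n$, so as a function of $n$ the capacitated bound is within a
factor $O(\log\log n)$ of optimal. We leave open whether this gap can be closed,
and whether $n$ can be replaced by $N$ in Theorem~\ref{thm:cap}.

\begin{thebibliography}{99}\small

\bibitem{AAABN}
N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
A general approach to online network optimization problems.
\emph{ACM Transactions on Algorithms}, 2(4):640--660, 2006.

\bibitem{Bartal}
Y.~Bartal.
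Probabilistic approximation of metric spaces and its algorithmic applications.
In \emph{FOCS}, 1996.

\bibitem{BFU}
Y.~Bartal, O.~N. Fandina, and S.~W. Umboh.
Online probabilistic metric embedding: A general framework for bypassing inherent
bounds. In \emph{SODA}, 2020. arXiv:2408.16298.

\bibitem{CGMS}
E.~Cohen, E.~Gribelyuk, P.~Manurangsi, and U.~Stemmer.
Tight bounds on the cost of adaptivity for the Meyerson sketch.
arXiv:2609.06669, 2026.

\bibitem{CHPSS}
V.~Cohen-Addad, N.~Hjuler, N.~Parotsidis, D.~Saulpic, and C.~Schwiegelshohn.
Fully dynamic consistent facility location. In \emph{NeurIPS}, 2019.

\bibitem{CCMS}
M.~Cygan, A.~Czumaj, M.~Mucha, and P.~Sankowski.
Online facility location with deletions.
In \emph{ESA}, LIPIcs 112, article 21, 2018. arXiv:1807.03839.

\bibitem{EMS}
D.~Eisenstat, C.~Mathieu, and N.~Schabanel.
Facility location in evolving metrics. In \emph{ICALP}, 2014. arXiv:1403.6758.

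\bibitem{FRT}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{Journal of Computer and System Sciences}, 69(3):485--497, 2004.

\bibitem{Fotakis}
D.~Fotakis.
On the competitive ratio for online facility location.
\emph{Algorithmica}, 50(1):1--57, 2008.

\bibitem{GKLX}
X.~Guo, J.~Kulkarni, S.~Li, and J.~Xian.
On the facility location problem in online and dynamic models.
In \emph{APPROX}, 2020. arXiv:2002.10658.

\bibitem{IMSZ}
P.~Indyk, A.~Magen, A.~Sidiropoulos, and A.~Zouzias.
Online embeddings. In \emph{APPROX}, 2010.

\bibitem{KNR}
H.~Kaplan, D.~Naori, and D.~Raz.
Almost tight bounds for online facility location in the random-order model.
In \emph{SODA}, 2023. arXiv:2207.08783.

\bibitem{LS}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13(4):441--454, 1993.

\bibitem{Meyerson}
A.~Meyerson.
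Online facility location. In \emph{FOCS}, 2001.

\end{thebibliography}
\end{document}
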